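# Pseudo quasi-3 designs by transposition: a short proof of Bracken's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a Hadamard matrix of order $u$, Bracken constructed a symmetric $2$-$(4u^2,2u^2-u,u^2-u)$ design with $2u$ distinguished blocks. Triples of blocks that include a distinguished block have only two intersection sizes. We prove this with one argument that covers all such triples. In a suitable orthogonal basis, the sign vector of each block is a square array with a single nonzero row. Multiplication by a distinguished block transposes arrays, up to signs. The theorem follows because a row and a column meet in exactly one entry.

## 1. The theorem and its earlier proofs

Let $H$ be a normalised Hadamard matrix of order $u\ge 2$. Bracken builds from $H$ a $(0,1)$-matrix $P_u$ of order $4u^2$, which we recall in Section 3.

**Theorem** (Bracken [1, Theorem 1]). *The matrix $P_u$ is the incidence matrix of a symmetric $2$-$(4u^2,\,2u^2-u,\,u^2-u)$ design. For each of its first $2u$ blocks, the triples of distinct blocks containing that block have exactly the two intersection sizes*
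$$\frac{u^2}{2}-u\qquad\text{and}\qquad\frac{u^2}{2}-\frac u2 .$$

Thus the design is *pseudo quasi-3*: its derived and residual designs at any of these blocks are quasi-symmetric.

**Earlier proofs.** I know of two routes to such designs.

1. Bracken [1] counts intersections cell by cell. He treats two types of pairs and four types of triples. The counts use a Hadamard 3-design, separate intersection numbers on half-cells, and a claim about Lee distances in a Latin square.

2. Jasper, Mixon and Fickus [2, Theorem 1] use a round-robin tournament to construct an equiangular tight frame of $4u^2$ sign vectors in dimension $2u^2-u$. This corresponds to the derived design alone. Fickus, Jasper, Mixon and Peterson [3, Theorems 1 and 2] complete the frame to a Hadamard matrix. They construct a Naimark complement of a Steiner frame and then transform both frames to have entries $\pm1$. A change of signs, as in Kharaghani and Suda [4, Section 2], makes this Hadamard matrix regular and yields a pseudo quasi-3 design. As stated, these results supply one distinguished block rather than $2u$, and they do not concern $P_u$.

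Related constructions appear in [5], and [6] collects results on these "balanced splittable" Hadamard matrices.

**What is new.** The contribution is the proof. We index an orthogonal basis by *ordered* pairs of players in a tournament. Every distinguished block then acts by a signed transposition. This observation replaces Bracken's four triple cases, the 3-design and the half-cell counts. It also needs none of the stages of the second route, since the whole design is written down at once, already regular. No external theorem is used.

The ingredients have precedents. Assigning a Hadamard row to each match comes from [2], which builds on a construction of Goethals and Seidel [7]. Using both a sum and a difference for each match appears in [3]. The tournament is also implicit in Bracken's Lee-distance claim.

Section 2 proves the conclusion of the theorem for a family of matrices, and is by itself a complete existence proof. Section 3 reads off from the definition of $P_u$ that it belongs to the family.

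## 2. The proof

Put $n=2u$ and
$$K=\begin{pmatrix}H&H\\H&-H\end{pmatrix}.$$
This is a normalised Hadamard matrix of order $n$. Vectors are multiplied coordinatewise, and $\Sigma(v)$ is the sum of the coordinates of $v$. Thus $\Sigma(vw)$ is the usual inner product.

### Construction

Take the classical round-robin tournament on the $n$ players $I=\{\infty\}\cup\mathbb Z_{n-1}$. In round $x\in\mathbb Z_{n-1}$, player $\infty$ meets $x$, and $x-d$ meets $x+d$ for $1\le d<u$. Since $n-1$ is odd, distinct $a,c\in\mathbb Z_{n-1}$ meet just in round $(a+c)/2$. Add a round $\infty$ in which every player meets itself. Now *any two players, equal or not, meet in exactly one round*.

In each round, deal the $n$ rows of $K$ to the $n$ players, one each, subject to two rules.

- **(D1)** In every round other than $\infty$, two opponents hold $(h,h)$ and $(h,-h)$, in some order, for a row $h$ of $H$.
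- **(D2)** In every round, the opponent of $\infty$ holds the all-one row.

This is possible because each round other than $\infty$ has $u$ matches and $H$ has $u$ rows.

Split the coordinates of $\mathbb R^{n^2}$ into $n$ segments of length $n$, one for each round. For $a,c\in I$, define $e_{ac}$ as follows: in the segment of the round where $a$ meets $c$, write the row that $a$ holds, and put zeros elsewhere.

For each player $a$, choose a Hadamard matrix $K_a$ of order $n$, with columns indexed by $I$ and with column $\infty$ all ones. For example, take $K_a=K$. Set
$$r_{ab}=\sum_{c\in I}K_a(b,c)\,e_{ac}\qquad(a\in I,\ 1\le b\le n).$$
The summands fill the $n$ different segments, so $r_{ab}$ has entries $\pm1$. Let $M$ be the square matrix with these $n^2$ rows. Call the $n$ rows $r_{\infty b}$ *distinguished*.

### Three sums

**Proposition.** *Any rows $r,s,t$ of $M$ satisfy:*

1. $\Sigma(s)=n$;
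2. $\Sigma(st)=0$ *if $s$ and $t$ are different rows;*
3. $\Sigma(rst)=\pm n$ *if $r$ is distinguished.*

*Proof.* Two different vectors $e_{ac}$ lie in different segments or carry different rows of $K$. Hence the $e_{ac}$ are orthogonal, each of squared length $n$. Represent a vector $\sum X_{ac}e_{ac}$ by the $n\times n$ array $X$. The inner product of two vectors is then $n$ times the entrywise inner product of their arrays. The array of $r_{ab}$ is zero outside row $a$, where it carries row $b$ of $K_a$.

(1) Every row of $K$ except the all-one row has sum $0$. By (D2), $\Sigma(e_{ac})$ is $n$ if $c=\infty$ and $0$ otherwise. So $\Sigma(r_{ab})=nK_a(b,\infty)=n$.

(2) The two arrays occupy different rows, or they carry orthogonal rows of the same $K_a$.

(3) Player $\infty$ holds $(\mathbf 1,\mathbf 1)$ in round $\infty$ and $(\mathbf 1,-\mathbf 1)$ in every other round. Up to sign, these are the segments of $r$. Multiplication by $(\mathbf 1,-\mathbf 1)$ exchanges $(h,h)$ and $(h,-h)$, so
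$$\boxed{\,r\,e_{ac}=\pm\, e_{ca}\quad\text{for all }a,c\in I.\,}$$
Thus the array of $rs$ is a single *column* of signs, while the array of $t$ is a single *row* of signs. They overlap in exactly one entry, so $\Sigma(rst)=\pm n$. ∎

Both signs occur in (3), with $r,s,t$ distinct, for every distinguished $r$. To see this, take distinct $a,c\ne\infty$, fix $s=r_{ab}$, and let $t=r_{cd}$ vary with $d$. The overlap is at $(c,a)$, so $\Sigma(rst)$ is a fixed nonzero multiple of $K_c(d,a)$. Column $a$ of $K_c$ contains both signs, being orthogonal to the all-one column.

### The design

Take the coordinates as points. Each row $s$ of $M$ defines a block $B_s$, the set of positions where $s=-1$. Its indicator vector is $(\mathbf 1-s)/2$. Expanding products of indicators gives, for distinct rows $r,s,t$ with $r$ distinguished,
$$
\begin{aligned}
|B_s|&=\tfrac12(n^2-n)=2u^2-u,\\
|B_s\cap B_t|&=\tfrac14(n^2-2n)=u^2-u,\\
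|B_r\cap B_s\cap B_t|&=\tfrac18(n^2-3n\mp n)=\tfrac{u^2}{2}-u\ \text{ or }\ \tfrac{u^2}{2}-\tfrac u2 .
\end{aligned}
$$
The first two lines use only (1) and (2), so they hold for all blocks and all pairs of blocks.

Statements (1) and (2) say that $M/n$ is an orthogonal matrix fixing the all-one vector. Its transpose is its inverse, and so has the same properties. The second line therefore applies to columns too: any two points lie in $u^2-u$ blocks.

Hence the blocks form a symmetric design with all the properties in the theorem, relative to its $2u$ distinguished blocks.

## 3. Bracken's matrix is an instance

Let $h_0,\dots,h_{n-1}$ be the rows of $K$. Bracken's Latin square consists of the cyclic shifts of
$$(0,\,1,\,\dots,\,u-1,\;2u-1,\,2u-2,\,\dots,\,u+1).$$
Represent $\mathbb Z_{n-1}$ by $1,\dots,n-1$. The $(a,x)$ entry of the square is $\ell(x-a)$, where
$$\ell(0)=0,\qquad \ell(d)=d,\qquad \ell(-d)=u+d\qquad(1\le d<u).$$
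Write $+1$ for $0$ and $-1$ for $1$ in $P_u$. By definition, $P_u$ is then the following array of $n\times n$ cells, indexed by $(a,x)\in I\times I$ with $\infty$ first:
$$
\begin{array}{c|cc}
 & x=\infty & x\ne\infty\\ \hline
a=\infty & h_0^{T}h_0 & h_x^{T}h_u\\[2pt]
a\ne\infty & h_u^{T}h_a & h_{\ell(x-a)}^{T}\,h_{\ell(x-a)}
\end{array}
$$
In Bracken's notation these cells are $0$, $S_x$, $S_a^T$ and $A_{\ell(x-a)}$.

Each cell is displayed as $p^Tq$. Down each column of cells, $q$ runs through the rows of $K$. Along each row of cells, so does $p$.

*The deal.* Give player $a$ in round $x$ the factor $q$ of cell $(a,x)$. In round $x\neq\infty$, the opponents $x,\infty$ hold $h_0,h_u$, and the opponents $x-d,x+d$ hold $h_d,h_{u+d}$. In round $\infty$, player $\infty$ holds $h_0$. So (D1) and (D2) hold.

*The matrices $K_a$.* Take the factor $p^T$ of cell $(a,x)$ as the column of $K_a$ indexed by the opponent of $a$ in round $x$. Then $K_a$ is $K^T$ with its columns permuted. Its column $\infty$ comes from the diagonal cell $(a,a)$, so it is all ones.

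Row $b$ of a cell $p^Tq$ is $p(b)\,q$. Hence row $b$ of the $a$-th row of cells is exactly $r_{ab}$, and the first $2u$ rows are the distinguished ones. This proves the theorem. ∎

The order in which the cyclic shifts are listed does not matter. After renaming the players, a different order only permutes $h_1,\dots,h_{n-1}$ in the deal of round $\infty$, which the rules allow.

## 4. Two by-products

**More designs.** Section 2 uses only the fact that any two players meet exactly once. The conclusion therefore holds for every one-factorisation of the complete graph on $2u$ vertices, every deal satisfying (D1) and (D2), and every choice of the $K_a$. These matrices need not be related to $H$ or to one another.

**Bracken's codes.** Fix a distinguished row $r$, and let $X_\pm$ be the set of positions where $r=\pm1$. By (1), $|X_\pm|=2u^2\pm u$. By (2) and (3), the restrictions of two different rows $s,t$ to $X_\pm$ have inner product
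$$\tfrac12\bigl(\Sigma(st)\pm\Sigma(rst)\bigr)\in\{u,-u\}.$$
The restricted rows and their negatives therefore form self-complementary binary codes with parameters
$$(2u^2+u,\ 8u^2,\ u^2)\qquad\text{and}\qquad(2u^2-u,\ 8u^2,\ u^2-u).$$
For length $N$ and minimum distance $\delta$, the Grey–Rankin bound is $8\delta(N-\delta)/\bigl(N-(N-2\delta)^2\bigr)$. It equals $8u^2$ in both cases. So the coding application of [1] follows directly, without passing through quasi-symmetric designs.
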